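\documentclass[reqno,11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\hn}{{\mathbb R^n_+}}
\newcommand{\dhn}{{\partial\mathbb R^n_+}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rh}{\rightharpoonup}

\title[Nodal solutions by direct minimization]{Least-energy nodal solutions of the boundary Yamabe problem by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{53C21, 35J60, 58J60}
\keywords{Yamabe problem, manifolds with boundary, nodal solutions, Nehari set, trace-Sobolev inequality.}

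\begin{document}

\begin{abstract}
Let $(M,g)$ be a positive compact Riemannian manifold of dimension $n\geq7$ whose boundary has a nonumbilic point. Clapp, Pellacci and Pistoia recently proved that the Yamabe problem on $M$, with any negative constant as prescribed boundary mean curvature, has a least-energy sign-changing solution. We give a short proof of their theorem. The solution is obtained by rescaling the positive and negative parts of the weak limit of an arbitrary minimizing sequence. No Palais--Smale sequence, blow-up analysis or interaction estimate is needed.
\end{abstract}

\maketitle

\section{Background and statement of the theorem}

On a compact smooth Riemannian manifold $(M,g)$ of dimension $n\geq3$ with $\partial M\neq\emptyset$, we study the problem
\begin{equation}\label{P}
\begin{cases}
-\Delta_g u+c_nR_gu=a_n|u|^{p-2}u&\text{in }M,\\
\partial_{\nu_g}u+d_nh_gu=b|u|^{q-2}u&\text{on }\partial M.
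\end{cases}
\end{equation}
Here $b\in\R$, the symbols $R_g$, $h_g$, $\nu_g$ stand for the scalar curvature, the boundary mean curvature and the outer unit normal, and
\[
p:=\frac{2n}{n-2},\quad q:=\frac{2(n-1)}{n-2},\quad a_n:=n(n-2),\quad c_n:=\frac{n-2}{4(n-1)},\quad d_n:=\frac{n-2}{2}.
\]

Positive solutions correspond to conformal metrics with constant scalar curvature and constant boundary mean curvature, so \eqref{P} is a boundary version of the Yamabe problem \cite{LeeParker}. Its study began with Cherrier \cite{Cherrier} and Escobar \cite{EscobarJDG,EscobarIndiana}. Han and Li \cite{HanLiDuke,HanLi} treated arbitrary $b$. They found a positive solution whenever the ground state level $\mu_1$ lies below the energy $S$ of a bubble on the half-space, and they verified this inequality when $n\geq5$ and $\partial M$ has a nonumbilic point.

Much less is known about sign-changing solutions. On closed manifolds, Ammann and Humbert \cite{AmmannHumbert} obtained them through the second Yamabe invariant. For \eqref{P}, Clapp, Pellacci and Pistoia showed that the least nodal level $\mu_2$ is attained if $n\geq7$ and $\partial M$ has a nonumbilic point, first for $b\geq0$ in \cite{CPP} and then for $b<0$ in \cite{CPPneg}, where further references can be found. Both papers rest on the inequality
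\begin{equation}\label{threshold}
\mu_2<\mu_1+S,
\end{equation}
whose prototype appears in the work of Cerami, Solimini and Struwe \cite{CSS} on the Brezis--Nirenberg problem; see also Tarantello \cite{Tarantello}. The proof in \cite{CPPneg} uses a minimax description of $\mu_2$ and a deformation lemma to build a Palais--Smale sequence away from the cones of one-signed functions. It then extracts a bubble by blow-up and splits off its energy. Finally, it derives \eqref{threshold} by estimating the interaction between a smooth ground state and the test function of Han and Li.

Our purpose is to give a simpler proof of the main theorem of \cite{CPPneg}. As in that paper, $M$ is assumed to be \emph{positive}: for some $\lambda>0$ and all $u\in H^1(M)$,
\[
Q(u):=\int_M\bigl(|\nabla_gu|^2+c_nR_gu^2\bigr)\,dv_g+d_n\int_{\partial M}h_gu^2\,d\sigma_g\geq\lambda\int_Mu^2\,dv_g.
\]

\begin{theorem}[Clapp--Pellacci--Pistoia]\label{main}
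Let $M$ be positive, $n\geq7$ and $b<0$. If some point of $\partial M$ is nonumbilic, then \eqref{P} has a sign-changing solution whose energy is least among all sign-changing solutions.
\end{theorem}

The proof is based on two observations. First, under \eqref{threshold}, the positive and negative parts of a minimizing sequence for $\mu_2$ each have energy below $S$, so they can be treated separately. A sharp inequality on the half-space shows that such a sequence has a nonzero weak limit, and that projecting this limit onto the Nehari set does not raise the energy. Strong convergence is never needed. Second, \eqref{threshold} can be tested with two functions of disjoint supports, which do not interact. A bubble placed in a boundary ball of radius $r$ gains $cr^4$. Removing a typical such ball from the support of a ground state costs only $O(r^{n-3+2/n})$, and this requires no regularity theory.

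The tools are classical. The half-space inequality is due to Carlen and Loss \cite{CarlenLoss}, and we quote it in the form given by Maggi and Neumayer \cite{MN}. It expresses the fact, also used in \cite{CPPneg}, that the bubble has least energy on the half-space. We localize it with limit measures, following Lions \cite{Lions}, and split minimizing sequences as in \cite{BrezisLieb,BrezisNirenberg}. The proof that a nodal minimizer is a solution is a variant of arguments in \cite{CCN,LWW,BWW}. The bubble estimate is that of Han and Li \cite{HanLi}, with the cut-off moved to the intermediate scale familiar from gluing constructions. No result of \cite{CPP,CPPneg} is used.

Section \ref{sec:setting} fixes the notation. Section \ref{sec:limits} deals with weak limits, and Section \ref{sec:criterion} shows that \eqref{threshold} yields a solution. In Section \ref{sec:test} we verify \eqref{threshold}. The estimate of Han and Li, which \cite{CPPneg} quotes, is proved in the Appendix for completeness.

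\section{The variational framework}\label{sec:setting}

From now on $\beta:=-b>0$. Positivity and the trace inequality imply that $\sqrt Q$ is an equivalent norm on $H^1(M)$. By a solution of \eqref{P} we mean a critical point of the $C^1$ functional
\[
J(u):=\frac12Q(u)+\frac\beta qA(u)-\frac{a_n}pV(u),\qquad A(u):=\int_{\partial M}|u|^q\,d\sigma_g,\quad V(u):=\int_M|u|^p\,dv_g.
\]
With $u^+:=\max\{u,0\}$ and $u^-:=\min\{u,0\}$, put
\[
\N:=\{u\neq0:J'(u)[u]=0\},\quad \E:=\{u:u^+,u^-\in\N\},\quad \mu_1:=\inf_\N J,\quad\mu_2:=\inf_\E J.
\]
We have $J(u)=J(u^+)+J(u^-)$ and $J'(u)[u^\pm]=J'(u^\pm)[u^\pm]$. Hence every sign-changing solution lies in $\E$, and it suffices to find a critical point in $\E$ at the level $\mu_2$.

If $u\in\N$, then $Q(u)\leq a_nV(u)\leq CQ(u)^{p/2}$. Therefore, for some $c_0>0$,
\begin{equation}\label{nehari}
V(u)\geq c_0\qquad\text{and}\qquad J(u)=J(u)-\tfrac1pJ'(u)[u]\geq\tfrac1nQ(u)\geq c_0\qquad\text{on }\N.
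\end{equation}
For $u\neq0$ and $t>0$,
\begin{equation}\label{fiber}
\frac d{dt}J(tu)=t^{q-1}\psi_u(t),\qquad\psi_u(t):=t^{2-q}Q(u)+\beta A(u)-a_nt^{p-q}V(u).
\end{equation}
As $2<q<p$, the function $\psi_u$ decreases strictly from $+\infty$ to $-\infty$. Its zero $t_u$ is the only $t>0$ with $tu\in\N$, and $J(tu)$ increases on $[0,t_u]$ and decreases afterwards. We write
\[
m(u):=\max_{t\geq0}J(tu)=J(t_uu)\geq\mu_1.
\]
If $v,w\geq0$ are nonzero and $vw=0$ a.e., then $t_vv-t_ww\in\E$, so
\begin{equation}\label{disjoint}
\mu_2\leq m(v)+m(w).
\end{equation}

\begin{lemma}\label{lem:perturb}
Fix $Q_0>0$, $A_0\geq0$ and $V_0$ with $Q_0+\beta A_0=a_nV_0$. If $Q(u)$, $A(u)$, $V(u)$ are within $\delta$ of $Q_0$, $A_0$, $V_0$, then $m(u)=J(u)+O(\delta^2)$ as $\delta\to0$.
\end{lemma}

\begin{proof}
We have $\psi_u(1)=O(\delta)$ and $\psi_u'\leq-c<0$ on $[\frac12,2]$. Thus $t_u=1+O(\delta)$, and $\psi_u=O(\delta)$ between $1$ and $t_u$. Now integrate \eqref{fiber} from $1$ to $t_u$.
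\end{proof}

\section{Weak limits below the bubbling threshold}\label{sec:limits}

Let $\hn:=\{y_n>0\}$ and $T:=\beta/(n-2)>0$. The bubble
\[
U(y):=\bigl(1+|y-Te_n|^2\bigr)^{-\frac{n-2}2},\qquad y\in\R^n,
\]
satisfies
\begin{equation}\label{gradU}
\nabla U=-(n-2)\,U^{p/2}\,(y-Te_n),
\end{equation}
as well as $-\Delta U=a_nU^{p-1}$ in $\R^n$ and $\partial_nU=\beta U^{q-1}$ on $\dhn$. Hence
\begin{equation}\label{nehariU}
\int_\hn|\nabla U|^2+\beta\int_\dhn U^q=a_nK,\qquad\text{where }K:=\int_\hn U^p.
\end{equation}
Define
\[
F(w):=\frac12\int_\hn|\nabla w|^2+\frac\beta q\int_\dhn|w|^q,\qquad\Lambda:=\frac{F(U)}K,\qquad S:=F(U)-\frac{a_n}pK.
\]
By \eqref{nehariU}, $S>0$. This is the number called $\mu_1(B_b)$ in \cite{CPP,CPPneg}.

We use the following Euclidean inequality \cite[Theorem 2.1]{MN}. \emph{If $f,\phi\geq0$ on $\hn$ satisfy $\nabla f\in L^2$, $\int|y|^2\phi^p<\infty$ and $0<\int f^p=\int\phi^p<\infty$, then, for every $t\in\R$,}
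\begin{equation}\label{MN}
n\int_\hn\phi^q\leq q\,\|\nabla f\|_{L^2(\hn)}\Bigl(\int_\hn\phi^p\,|y-te_n|^2\Bigr)^{1/2}+t\int_\dhn f^q.
\end{equation}
(It is stated there for $\int f^p=1$; both sides are homogeneous of degree $q$.)

\begin{lemma}\label{lem:flat}
If $w\in H^1(\hn)$ and $\int_\hn|w|^p\leq K$, then $F(w)\geq\Lambda\int_\hn|w|^p$.
\end{lemma}

\begin{proof}
Since $F(\theta w)\geq\theta^pF(w)$ for $0\leq\theta\leq1$, we may assume that $\int|w|^p=K$. Take $f=|w|$, $\phi=U$ and $t=T$ in \eqref{MN}. By \eqref{gradU},
\[
\frac{a_n}q\int_\hn U^q\leq\|\nabla w\|_2\|\nabla U\|_2+\frac\beta q\int_\dhn|w|^q\leq\frac12\|\nabla U\|_2^2+F(w).
\]
The divergence theorem, applied to the field $U^q\,(y-Te_n)$, shows that the left-hand side equals $\frac12\|\nabla U\|_2^2+F(U)$. Hence $F(w)\geq F(U)=\Lambda K$.
\end{proof}

Both sides of this inequality are additive over disjoint pieces, so it passes to the manifold.

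\begin{lemma}\label{lem:null}
If $v_k\rh0$ in $H^1(M)$ and $V(v_k)\to\ell\leq K$, then $\liminf J(v_k)\geq S\ell/K$.
\end{lemma}

\begin{proof}
Pass to a subsequence that realizes the lower limit and along which
\[
\alpha_k:=\tfrac12|\nabla_gv_k|^2\,dv_g+\tfrac\beta q|v_k|^q\,d\sigma_g\rh\alpha,\qquad|v_k|^p\,dv_g\rh\omega
\]
as measures on the compact space $M$. Then $\omega(M)=\ell$. Since $v_k\to0$ in $L^2(M)$ and in $L^2(\partial M)$, we have $J(v_k)\to\alpha(M)-\frac{a_n}p\ell$. As $\Lambda-\frac{a_n}p=S/K$, it is enough to prove that $\alpha(M)\geq\Lambda\,\omega(M)$.

Fix $\theta\in(0,1)$. Cover $M$ by finitely many charts onto relatively open subsets of $\overline{\R^n_+}$. Choose them so close to isometries that, for $w$ supported in one of them, each of $\int_M|\nabla_gw|^2$, $A(w)$, $V(w)$ agrees with its Euclidean counterpart up to a factor in $[\theta,\theta^{-1}]$. Let $O$ be the domain of such a chart, let $\eta\in C_c^\infty(O)$ with $0\leq\eta\leq1$, and regard $w_k:=\theta\eta v_k$ as a function on $\hn$. For large $k$ we have $\int_\hn|w_k|^p\leq\theta^{p-1}V(v_k)\leq K$, so Lemma \ref{lem:flat} gives
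\[
\theta^{p+1}\Lambda\int_M\eta^p|v_k|^p\,dv_g\leq F(w_k)\leq\frac12\int_M|\nabla_g(\eta v_k)|^2\,dv_g+\frac\beta qA(\eta v_k)\leq\int_M\eta^2\,d\alpha_k+o(1).
\]
Therefore $\theta^{p+1}\Lambda\int\eta^p\,d\omega\leq\int\eta^2\,d\alpha$. Letting $\eta$ tend to the indicator function of a compact set $E\subset O$, we get $\theta^{p+1}\Lambda\,\omega(E)\leq\alpha(E)$. By inner regularity this holds for all Borel sets $E\subset O$. Since $M$ is a finite disjoint union of such sets, $\theta^{p+1}\Lambda\,\omega(M)\leq\alpha(M)$. Let $\theta\to1$.
\end{proof}

The next statement is the only compactness that we need.

\begin{proposition}\label{prop:limit}
If $u_k\in\N$, $u_k\rh u$ in $H^1(M)$ and $J(u_k)\to c<S$, then $u\neq0$ and $m(u)\leq c$.
\end{proposition}

\begin{proof}
Set $v_k:=u_k-u$. Along a subsequence, $v_k\to0$ a.e.\ in $M$ and on $\partial M$, and $V(v_k)\to\ell$. The Brezis--Lieb lemma \cite{BrezisLieb} gives $V(u_k)=V(u)+V(v_k)+o(1)$ and the same identity for $A$. Weak convergence gives it for $Q$. As $u_k\in\N$, for each fixed $t\geq0$,
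\[
J(u_k)\geq J(tu_k)=J(tu)+J(tv_k)+o(1).
\]
Applying Lemma \ref{lem:null} to $(tv_k)$, we obtain
\begin{equation}\label{key}
c\geq J(tu)+S\,\frac{t^p\ell}K\qquad\text{whenever }t^p\ell\leq K.
\end{equation}
If $\ell=0$, then $u\neq0$ by \eqref{nehari}. If $\ell>0$, then \eqref{key} with $t_*:=(K/\ell)^{1/p}$ gives $J(t_*u)\leq c-S<0$, which forces $u\neq0$ and $t_u<t_*$. In both cases $t=t_u$ is admissible in \eqref{key}, and so $c\geq J(t_uu)=m(u)$.
\end{proof}

\section{A criterion for the existence of a nodal minimizer}\label{sec:criterion}

\begin{theorem}\label{criterion}
\begin{itemize}
\item[$(a)$] If $\mu_1<S$, then $J(u_0)=\mu_1$ for some $u_0\in\N$ with $u_0\geq0$.
\item[$(b)$] If $\mu_2<\mu_1+S$, then $J(u)=\mu_2$ for some $u\in\E$, and $J'(u)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
$(a)$ By \eqref{nehari}, a minimizing sequence in $\N$ is bounded, so a subsequence converges weakly to some $w$. By Proposition \ref{prop:limit}, $w\neq0$ and $m(w)\leq\mu_1$. Take $u_0:=t_w|w|$.

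\smallskip
$(b)$ Let $u_k\in\E$ with $J(u_k)\to\mu_2$. By \eqref{nehari} we may assume that $u_k\rh w$ and $J(u_k^\pm)\to c_\pm$. The sequences $(u_k^\pm)$ are bounded in $H^1(M)$ and converge to $w^\pm$ in $L^2(M)$, so $u_k^\pm\rh w^\pm$. Since $c_++c_-=\mu_2$ and $c_\pm\geq\mu_1$, we have $c_\pm\leq\mu_2-\mu_1<S$. By Proposition \ref{prop:limit}, $w^\pm\neq0$ and $m(w^\pm)\leq c_\pm$. Hence
\[
u:=t_{w^+}w^++t_{w^-}w^-\in\E\qquad\text{and}\qquad J(u)=\mu_2.
\]

Suppose that $J'(u)[\varphi]<0$ for some $\varphi\in H^1(M)$, and put $z_\tau(s,t):=su^++tu^-+\tau\varphi$. Recall that $v\mapsto v^\pm$ is continuous on $H^1(M)$. So there is $\delta\in(0,1)$ such that $z_\tau^\pm\neq0$ and $J'(z_\tau)[\varphi]<0$ on the square $[1-\delta,1+\delta]^2$ for all $\tau\in[0,\delta]$. On this square,
\begin{equation}\label{below}
J(z_\tau(s,t))<J(z_0(s,t))=J(su^+)+J(tu^-)\leq\mu_2\qquad\text{for }0<\tau\leq\delta.
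\end{equation}
Consider the continuous functions $J'(z_\tau^+)[z_\tau^+]$ and $J'(z_\tau^-)[z_\tau^-]$ of $(s,t,\tau)$. For $\tau=0$ they equal $s^q\psi_{u^+}(s)$ and $t^q\psi_{u^-}(t)$. Thus the first is positive on the side $s=1-\delta$ and negative on the side $s=1+\delta$, and the second behaves in the same way with respect to $t$. These strict signs persist for small $\tau>0$. By the Poincar\'e--Miranda theorem \cite{Miranda}, the two functions then have a common zero $(s,t)$ in the square. This means that $z_\tau(s,t)\in\E$, contradicting \eqref{below}. Hence $J'(u)=0$.
\end{proof}

\section{The test functions}\label{sec:test}

In this section $n\geq7$, and $B_r(\xi)$ is the ball in $M$ with center $\xi$ and radius $r$.

\subsection{A bubble in a small ball}

The following estimate is essentially that of Han and Li \cite{HanLi}. Its proof is in the Appendix.

\begin{lemma}\label{lem:bubble}
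Let $\xi\in\partial M$ be nonumbilic. There is $c>0$ such that, for every small $r>0$, some nonzero $w_r\in H^1(M)$ with $w_r\geq0$ and support in $B_r(\xi)$ satisfies $m(w_r)\leq S-cr^4$.
\end{lemma}

\subsection{A hole in the ground state}

\begin{lemma}\label{lem:hole}
Let $u\in\N$, $u\geq0$, and $\gamma:=n-3+\frac2n$. For almost every $\xi\in\partial M$ and every small $r>0$, some nonzero $u_r\in H^1(M)$ with $u_r\geq0$ vanishes on $B_r(\xi)$ and satisfies $m(u_r)=J(u)+O(r^\gamma)$ as $r\to0$.
\end{lemma}

\begin{proof}
Consider the finite measure $\omega:=(|\nabla_gu|^2+u^2+u^p)\,dv_g+(u^2+u^q)\,d\sigma_g$ on $M$. The derivative of one Radon measure with respect to another is finite almost everywhere with respect to the latter \cite[Section 1.6]{EG}. Applying this in charts to $\omega$ and $\sigma_g$, we find that $\omega(B_{2r}(\xi))=O(r^{n-1})$ for almost every $\xi\in\partial M$. Fix such a point. Let $u_r:=\chi u$, where $\chi:M\to[0,1]$ vanishes on $B_r(\xi)$, equals $1$ outside $B_{2r}(\xi)$, and has Lipschitz constant at most $1/r$. By H\"older's inequality,
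\[
\int_M|\nabla_g\chi|^2u^2\,dv_g\leq C\Bigl(\int_{B_{2r}(\xi)}u^p\,dv_g\Bigr)^{\frac{n-2}n}=O\bigl(r^{\frac{(n-1)(n-2)}n}\bigr)=O(r^\gamma).
\]
Up to a constant, this integral and $\omega(B_{2r}(\xi))$ control the changes in $Q$, $A$ and $V$ when $u$ is replaced by $u_r$. These changes are therefore $O(r^\gamma)$, and Lemma \ref{lem:perturb} gives the claim.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

By Lemma \ref{lem:bubble}, $\mu_1<S$. Let $u_0$ be the minimizer given by Theorem \ref{criterion}$(a)$. The nonumbilic points form a nonempty open subset of $\partial M$, so Lemma \ref{lem:hole} applies to $u_0$ at one of them. At that point, \eqref{disjoint} and Lemmas \ref{lem:bubble} and \ref{lem:hole} give
\[
\mu_2\leq m(u_r)+m(w_r)\leq\mu_1+S-cr^4+O(r^\gamma).
\]
Since $n\geq7$, we have $\gamma>4$, and \eqref{threshold} follows by taking $r$ small. Theorem \ref{criterion}$(b)$ now provides a least-energy sign-changing solution of \eqref{P}. \qed

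\appendix

\section{The expansion of Han and Li}

We prove Lemma \ref{lem:bubble} by the computation of \cite{HanLi}.

\smallskip
\noindent\textbf{Step 1: Coordinates.}
The values of $Q$, $A$ and $V$ are unchanged when $(g,w)$ is replaced by $(\phi^{4/(n-2)}g,w/\phi)$ with $\phi>0$ smooth. Such a change preserves umbilicity and distorts distances by bounded factors. By choosing the first and then the second derivatives of $\phi$ at $\xi$, we may assume, as in \cite{EscobarJDG,HanLi}, that $h_g(\xi)=0$ and $\mathrm{Ric}_g(\xi)=0$.

Extend $M$ smoothly across its boundary and take geodesic normal coordinates $x=(x',x_n)$ at $\xi$ in which $M=\{x_n\geq f(x')\}$ and
\[
f=f_2+f_3+O(|x'|^4),\qquad f_2(x')=\frac12\sum_{i<n}\kappa_ix_i^2,
\]
with $f_3$ a cubic form. The $\kappa_i$ are the principal curvatures at $\xi$, so $\sum\kappa_i=0$ and $|\kappa|^2:=\sum\kappa_i^2>0$. We have $g_{ij}=\delta_{ij}-\frac13R_{ikjl}x_kx_l+O(|x|^3)$, with $\sum_iR_{ikil}=0$. Consequently,
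\begin{align*}
dv_g&=\bigl(1+O(|x|^3)\bigr)\,dx,& R_g&=O(|x|),\\
d\sigma_g&=\bigl(1+\tfrac12|\nabla f_2|^2+\tfrac16P(x')+O(|x'|^3)\bigr)\,dx',& h_g&=L(x')+O(|x'|^2),
\end{align*}
where $L$ is linear and $P(x'):=\sum_{k,l<n}R_{nknl}x_kx_l$ is trace-free. Note that $f_2$, $f_3$, $L$ and $P$ have mean zero on every sphere centered at $0\in\R^{n-1}$.

Let $\zeta:\R^n\to[0,1]$ be smooth, supported in $\{|x|<1\}$ and equal to $1$ on $\{|x|\leq\frac12\}$. Set
\[
W_\eps(x):=\eps^{-\frac{n-2}2}\,\zeta(x/\sqrt\eps)\,U(x/\eps).
\]
Its support lies in a ball of radius $O(\sqrt\eps)$ about $\xi$. It thus suffices to prove that $m(W_\eps)\leq S-c\eps^2$, and then to take $\eps$ equal to a small multiple of $r^2$.

\smallskip
\noindent\textbf{Step 2: Expansion of $Q$, $A$ and $V$.}
We use the variable $y=x/\eps$ in the cylinder $Z:=\{|y'|,|y_n|<\eps^{-1/2}\}$. There the boundary is the graph of
\[
f_\eps(y')=\eps f_2(y')+\eps^2f_3(y')+O(\eps^3|y'|^4),\qquad\text{and}\qquad|f_\eps|\leq C\eps|y'|^2\leq C.
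\]
Write $\langle y\rangle:=1+|y|$, so that $|\nabla^jU|\leq C\langle y\rangle^{2-n-j}$. Dropping the cut-off affects only the region $|y|\geq\frac12\eps^{-1/2}$, where all integrands are $O(|y|^{2-2n})$, so it costs $O(\eps^{(n-2)/2})$. We call a term \emph{negligible} if it is $O(\eps^3\langle y\rangle^{5-2n})$ in $Z$, or $O(\eps^3\langle y'\rangle^{6-2n})$ on $\{|y'|<\eps^{-1/2}\}$. As $n>5$, such a term has integral $O(\eps^3)$. Modulo negligible terms, the following hold.
\begin{itemize}
\item The scalar curvature term $\eps^2R_gU^2$ vanishes, and $dv_g$ may be replaced by the Euclidean volume element.
\item The mean curvature term is $d_n\eps^2L(y')U^2(y',0)$. It integrates to zero.
\item By \eqref{gradU} and the antisymmetries of $R_{ikjl}$,
\[
g^{ij}(\eps y)\,\partial_iU\partial_jU=|\nabla U|^2+\tfrac13\eps^2\beta^2P(y')\,U^p.
\]
The last term integrates to zero over $Z\cap\hn$, and its integral in $y_n$ from $0$ to $f_\eps$ is negligible.
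\item For $G=|\nabla U|^2$ or $G=U^p$, with the right-hand side evaluated at $y_n=0$,
\[
\int_0^{f_\eps}G\,dy_n=(\eps f_2+\eps^2f_3)\,G+\tfrac12\eps^2f_2^2\,\partial_nG.
\]
\item With the same convention, the integrand of $A(W_\eps)$ is
\[
U^q+(\eps f_2+\eps^2f_3)\,\partial_n(U^q)+\tfrac16\eps^2P\,U^q+\tfrac12\eps^2\bigl(f_2^2\,\partial_n^2(U^q)+|\nabla f_2|^2U^q\bigr).
\]
\end{itemize}
The terms that are linear in $f_2$, $f_3$ or $P$ integrate to zero, because their other factors are radial in $y'$. Extending the remaining integrals to $\hn$ or $\dhn$ costs $O(\eps^{(n-2)/2})$. Hence, up to errors $O(\eps^3+\eps^{(n-2)/2})$, which are $o(\eps^2)$ for $n\geq7$,
\begin{align*}
Q(W_\eps)&=\int_\hn|\nabla U|^2-\frac{\eps^2}2\int_\dhn f_2^2\,\partial_n|\nabla U|^2,\\
V(W_\eps)&=\int_\hn U^p-\frac{\eps^2}2\int_\dhn f_2^2\,\partial_n(U^p),\\
A(W_\eps)&=\int_\dhn U^q+\frac{\eps^2}2\int_\dhn\bigl(f_2^2\,\partial_n^2(U^q)+|\nabla f_2|^2U^q\bigr).
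\end{align*}
By \eqref{nehariU} and Lemma \ref{lem:perturb}, $m(W_\eps)=J(W_\eps)+O(\eps^4)=S+\frac12I\eps^2+o(\eps^2)$, where
\[
I:=\int_\dhn\Bigl[f_2^2\Bigl(\frac\beta q\,\partial_n^2(U^q)-\partial_n\Bigl(\frac12|\nabla U|^2-\frac{a_n}pU^p\Bigr)\Bigr)+\frac\beta q\,|\nabla f_2|^2U^q\Bigr]\,dy'.
\]

\smallskip
\noindent\textbf{Step 3: The sign of $I$.}
Let $\rho:=1+|y-Te_n|^2$ and $D:=1+T^2$. Then
\[
\frac\beta qU^q=\frac{(n-2)^2}2\,\frac{T\rho^{1-n}}{n-1},\qquad\frac12|\nabla U|^2-\frac{a_n}pU^p=\frac{(n-2)^2}2\bigl(\rho^{1-n}-2\rho^{-n}\bigr).
\]
On $\dhn$ we have $\rho=D+|y'|^2$, $\partial_n\rho=-2T$ and $\partial_n^2\rho=2$. It follows that
\[
I=\frac{(n-2)^2T}2\int_{\R^{n-1}}\Bigl[2n\bigl(2D\rho^{-n-1}-\rho^{-n}\bigr)f_2^2+\frac{\rho^{1-n}}{n-1}\,|\nabla f_2|^2\Bigr]\,dy'.
\]
Since $\sum\kappa_i=0$, the means of $f_2^2$ and $|\nabla f_2|^2$ on the sphere $|y'|=s$ are $\frac{|\kappa|^2s^4}{2(n^2-1)}$ and $\frac{|\kappa|^2s^2}{n-1}$. With $\rho=D+s^2$, put
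\[
I_1:=\int_0^\infty s^n\rho^{1-n}\,ds,\qquad I_2:=\int_0^\infty s^{n+2}\rho^{-n}\,ds,\qquad I_3:=\int_0^\infty s^{n+2}\rho^{-n-1}\,ds.
\]
Integrating the derivatives of $s^{n+1}\rho^{1-n}$ and $s^{n+3}\rho^{-n}$ gives $(n+1)I_1=2(n-1)I_2$ and $2nDI_3=(n-3)I_2$. Therefore $2n(2DI_3-I_2)=-6I_2=-\frac{3(n+1)}{n-1}I_1$, and
\[
I=\frac{(n-2)^2T}2\,|\mathbb S^{n-2}|\,|\kappa|^2\,\frac{I_1}{(n-1)^2}\Bigl(-\frac32+1\Bigr)<0,
\]
because $T>0$. This proves Lemma \ref{lem:bubble}. \qed

\end{document}
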